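\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Higher Spin-Statistics Theorem\\ for Invertible Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Krulewski, M\"uller and Stehouwer that unitary invertible quantum field theories are equivariant for the \emph{higher spin} and \emph{higher statistics} actions of the stable orthogonal group. The original proof rests on the Freed--Hopkins classification of unitary theories. Ours starts from the definition of unitarity and uses two facts: the two actions cancel each other, and matrices with a kernel of dimension at least two have large codimension. The classification follows along the way, for every stable tangential structure.
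\end{abstract}

\section{Introduction}

A particle carries two signs: its response to a full rotation, and its fermion parity. In a unitary quantum field theory they agree. Unitarity also makes a reflection of spacetime act by complex conjugation. Johnson-Freyd \cite{JF} treated these as parallel statements, attached to $\pi_1$ and $\pi_0$ of the stable orthogonal group $\Or$, and suggested a role for the whole group. The agreement of the two signs was proved for invertible topological theories by Freed and Hopkins \cite[Section 11]{FH}, and for non-extended topological theories by Stehouwer \cite{St}. Krulewski, M\"uller and Stehouwer \cite{KMS} then let all of $\Or$ act on the source and target of an extended invertible theory
\[
\mathcal{Z}\colon \Sigma^n MTH_n\longrightarrow \Sigma^{n+1}I\Z ,
\]
and proved that $\mathcal{Z}$ is equivariant whenever it is unitary.

Their proof first factors $\mathcal{Z}$ through the stable Thom spectrum $MTH$. It then constructs an action on $MTH$, shows that $\Sigma^nMTH_n\to MTH$ is equivariant, and identifies the stable action with the $J$-homomorphism. Most of the difficulty lies in the factorization, which is the main theorem of Freed and Hopkins \cite[Theorem 8.20]{FH}. That theorem is proved using equivariant stable homotopy theory, for structures coming from compact Lie groups. Its extension to other structures is asserted in a footnote of \cite{KMS}.

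In this paper we prove the higher spin-statistics theorem directly from the definitions, for every stable tangential structure $BH\to B\Or$. We use neither the Freed--Hopkins theorem nor an action on $MTH$.

In more detail, there is one bundle over $BH$ whose sections describe every kind of theory involved. Ordinary, equivariant and unitary theories differ only in the space to which this bundle is pulled back. For unitary theories, that space fibers over $BH$ with fiber a Stiefel manifold modulo a reflection. The smallest such quotient is a sphere modulo a reflection, which is a disc. In general, a codimension count shows that the quotient is $2n$-connected. Hence a unitary theory descends to $BH$, and pulling it back gives the equivariance.

The actions and the theorem are due to \cite{KMS}, and the definition of unitarity is due to \cite{FH}. The cancellation in \eqref{eq:cancel} below uses the additivity of the $J$-homomorphism, as does the computation of the stable action in \cite{KMS}. Describing maps out of a Thom spectrum as sections is standard \cite{ABGHR}. So is stratifying linear maps by the dimension of their kernel; our use of it was suggested by the version for Fredholm operators \cite{Ko}. What we believe to be new is the description of unitarity by an orbit space, and the reduction of both theorems to linear algebra that results.

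\section{Setup}

This section collects the definitions from \cite[Section 2]{KMS} and \cite{FH}. Fix a dimension $n\geq1$ and a stable tangential structure, meaning an arbitrary map of spaces $\rho\colon BH\to B\Or$. Limits, colimits and fibers are homotopical. The only exceptions are the ordinary fixed set $Y^{\Or_1}$ and orbit space $Y/\Or_1$ of an action of $\Or_1=\{\pm1\}$ on a manifold $Y$.

\subsection{Higher spin}

We regard $B\Or$ as the space of virtual vector spaces of rank zero, and write $[T]=T\ominus\R^k$ for the image of $T\in B\Or_k$. The space $BH_k=B\Or_k\times_{B\Or}BH$ consists of triples $(T,h,\gamma)$, where $\gamma$ is a path $[T]\simeq\rho(h)$.

Let $G$ be one of the groups $1\subset\Or_1\subset\Or$, and identify points of $BG$ notationally with their images in $B\Or$. Pulling $\rho$ back along $\ominus\colon B\Or_n\times BG\to B\Or$ gives the space
\[
X_G=\bigl\{(T,V,h,\gamma)\ :\ T\in B\Or_n,\ V\in BG,\ h\in BH,\ \gamma\colon [T]\simeq V\oplus\rho(h)\bigr\}.
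\]
It has projections $\alpha\colon X_G\to BG$ and $p\colon X_G\to BH$. The fiber of $\alpha$ over the base point is $X_1=BH_n$, so $\alpha$ defines an action of $G$ on $BH_n$ over $B\Or_n$. For $G=\Or$ this is the \emph{higher spin action}, and $X_{\Or}$ is called $B\tilde H_n$ in \cite{KMS}. For $G=\Or_1$ it is the reflection involution of \cite[Appendix E]{FH}.

\subsection{Invertible field theories and higher statistics}

The $J$-homomorphism is a symmetric monoidal functor $J\colon B\Or\to\Sp$ to the $\infty$-category of spectra. Write $S^{-V}=J(\ominus V)$. Each $S^{-V}$ is equivalent to the sphere spectrum, and $S^{-(V\oplus V')}\simeq S^{-V}\wedge S^{-V'}$ naturally in $V$ and $V'$. The Madsen--Tillmann spectra and their stable version are the Thom spectra
\[
\Sigma^kMTH_k=\colim_{(T,h,\gamma)\in BH_k}S^{-[T]},
\qquad
MTH=\colim_{h\in BH}S^{-\rho(h)} .
\]
Put $E=\Sigma^{n+1}I\Z$, where $I\Z$ is the Anderson dual of the sphere. All we need to know about it is that $\pi_kE=0$ for $k>n+1$. An \emph{invertible field theory} is a map $\Sigma^nMTH_n\to E$.

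A spectrum with $G$-action is a functor $BG\to\Sp$. Higher spin acts on $\Sigma^nMTH_n$ through the left Kan extension along $\alpha$,
\[
\beta(V)=\colim_{(T,V,h,\gamma)\in\alpha^{-1}(V)}S^{-[T]} .
\]
The \emph{higher statistics action} on $E$ is the functor $V\mapsto S^{-V}\wedge E$. Its restriction to $\Or_1$ models complex conjugation \cite[Section 6.3]{FH}.

\subsection{Definition of higher spin-statistics and unitarity}

The $G$-equivariant theories are the natural transformations between these two functors on $BG$. They form the space
\[
\I^G=\lim_{V\in BG}\Map\bigl(\beta(V),\,S^{-V}\wedge E\bigr),
\]
and there are restriction maps $\I^{\Or}\to\I^{\Or_1}\to\I^1=\Map(\Sigma^nMTH_n,E)$.

\begin{definition}
A \emph{higher spin-statistics connection} on a theory $\mathcal{Z}\in\I^1$ is a lift of $\mathcal{Z}$ to $\I^{\Or}$. A \emph{reflection structure} is a lift to $\I^{\Or_1}$.
\end{definition}

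Unitarity means reflection positivity in the sense of \cite[Sections 6.3 and 8.1]{FH}, which we now spell out. Adding a normal line $L$ to the tangent space $W$ of a hypersurface defines a map over $B\Or_1\times BH$,
\[
s\colon B\Or_1\times BH_{n-1}\longrightarrow X_{\Or_1},
\qquad
\bigl(L,(W,h,\gamma)\bigr)\longmapsto\bigl(L\oplus W,\,[L],\,h,\,\mathrm{id}\oplus\gamma\bigr).
\]
On Thom spectra it induces $S^{-[L]}\wedge\Sigma^{n-1}MTH_{n-1}\to\beta([L])$, naturally in $L$. Compose this with a theory $\mathcal{Z}\in\I^{\Or_1}$, and cancel the factor $S^{-[L]}$ from source and target. The result is a family of maps
\[
\mathcal{Z}_{\mathrm{Herm}}\colon B\Or_1\longrightarrow\Map(\Sigma^{n-1}MTH_{n-1},E).
\]
Equivalently, it is one map to the homotopy fixed points $E^{h\Or_1}$ of the trivial action. For Freed and Hopkins, $E^{h\Or_1}$ is the spectrum of Hermitian higher super lines, and the constants $E\to E^{h\Or_1}$ are the positive definite ones.

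\begin{definition}\label{def:unitary}
A \emph{positivity structure} on $\mathcal{Z}\in\I^{\Or_1}$ is a lift of $\mathcal{Z}_{\mathrm{Herm}}$ along $E\to E^{h\Or_1}$, that is, a homotopy from $\mathcal{Z}_{\mathrm{Herm}}$ to a constant family. A \emph{unitary} theory is a theory with a reflection structure and a positivity structure. We write $\I^{\mathrm{u}}$ for the space of unitary theories.
\end{definition}

Such a lift is the same as a trivialization of the composite to the cofiber of $E\to E^{h\Or_1}$, which Freed and Hopkins interpret as a real theory of dimension $n-1$.

\section{Proof of the higher spin-statistics theorem}

\begin{theorem}\label{thm:main}
The forgetful map $\I^{\mathrm{u}}\to\I^{\Or_1}$ factors canonically through $\I^{\Or}$. Thus a unitary invertible field theory $\mathcal{Z}\colon\Sigma^nMTH_n\to\Sigma^{n+1}I\Z$ carries a canonical higher spin-statistics connection, and this connection extends its reflection structure.
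\end{theorem}

\begin{proof}
For $h\in BH$ put $\mathcal{E}_h=\Map(S^{-\rho(h)},E)$. For a space $q\colon X\to BH$ over $BH$, let
\[
\Gamma(X)=\lim_{x\in X}\mathcal{E}_{q(x)}
\]
be the space of sections of $q^*\mathcal{E}$. The functor $\Gamma$ is contravariant and takes pushouts to pullbacks.

\medskip\noindent\emph{Step 1: the two actions cancel.}
By the universal property of the colimit $\beta(V)$, the path $\gamma$, and the invertibility of $S^{-V}$,
\begin{equation}\label{eq:cancel}
\I^G\simeq\lim_{(T,V,h,\gamma)\in X_G}\Map\bigl(S^{-V}\wedge S^{-\rho(h)},\,S^{-V}\wedge E\bigr)\simeq\Gamma(X_G).
\end{equation}
The cancellation is pointwise and involves only $V$ and $h$. It therefore commutes with restriction to subgroups, and with pullback along maps over $BG\times BH$. In particular it identifies $\mathcal{Z}\mapsto\mathcal{Z}_{\mathrm{Herm}}$, which was defined by the same cancellation, with
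\[
s^*\colon\Gamma(X_{\Or_1})\longrightarrow\Gamma(B\Or_1\times BH_{n-1})=\Map\bigl(B\Or_1,\Map(\Sigma^{n-1}MTH_{n-1},E)\bigr).
\]
The inclusion of constant families is pullback along the projection to $BH_{n-1}$. So Definition~\ref{def:unitary} says that $\I^{\mathrm{u}}\simeq\Gamma(P)$, where $P\to BH$ is the pushout of
\begin{equation}\label{eq:span}
X_{\Or_1}\xleftarrow{\ s\ }B\Or_1\times BH_{n-1}\xrightarrow{\ \mathrm{pr}\ }BH_{n-1}.
\end{equation}
We obtain maps over $\Gamma(X_{\Or_1})\simeq\I^{\Or_1}$,
\begin{equation}\label{eq:zigzag}
\I^{\mathrm{u}}\simeq\Gamma(P)\longleftarrow\Gamma(BH)\xrightarrow{\ p^*\ }\Gamma(X_{\Or})\simeq\I^{\Or}.
\end{equation}
The theorem follows if the leftward map is an equivalence. This map is the limit over $h\in BH$ of the inclusions of constant maps $\mathcal{E}_h\to\Map(P_h,\mathcal{E}_h)$, where $P_h$ is the fiber of $P$. The space $\mathcal{E}_h\simeq\Omega^\infty E$ has no homotopy above degree $n+1$, and $n+1\leq2n$. It therefore suffices to show that \emph{each $P_h$ is $2n$-connected}.

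\medskip\noindent\emph{Step 2: the fiber is an orbit space.}
Fix $h$ and choose a path $\rho(h)\simeq0$ in the connected space $B\Or$. The fiber of $X_{\Or_1}$ over $(L,h)$ is then the fiber of $B\Or_n\to B\Or$ over $[L]$. This is the colimit over $m\geq2$ of the Stiefel manifolds
\[
Y_m=\bigl\{\text{linear isometric embeddings }\R^m\to L\oplus\R^{n-1+m}\bigr\},
\]
with $T$ the orthogonal complement of the image. The group $\Or_1$ acts on $Y_m$ by reflecting $L=\R$, and the fixed points are the embeddings into $\R^{n-1+m}$. In the same way, the colimit of these fixed sets is the fiber of $BH_{n-1}$ over $h$. The map $s$ is their inclusion, because enlarging the ambient space by $L$ changes the complement from $W$ to $L\oplus W$.

Pushouts of spaces commute with taking fibers. So by \eqref{eq:span}, $P_h$ is the colimit over $m$ of the pushouts of
\[
(Y_m)_{h\Or_1}\longleftarrow B\Or_1\times Y_m^{\Or_1}\longrightarrow Y_m^{\Or_1},
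\]
where the left term is the Borel construction. The natural map from this pushout to the orbit space $Y_m/\Or_1$ is an equivalence. Indeed, a compact manifold with a smooth involution is built from its fixed set by attaching free cells $\Or_1\times D^k$ \cite{Il}. On the fixed set the map is the identity of $Y_m^{\Or_1}$, and each free cell attaches one $k$-cell, compatibly, to both sides. A sequential colimit of $2n$-connected spaces is $2n$-connected, so it remains to treat $Y_m/\Or_1$.

\medskip\noindent\emph{Step 3: a codimension count.}
A point of $Y_m$ is a matrix with orthonormal columns. Split it into its first row $v^{\mathsf T}$ and the remaining $(n-1+m)\times m$ block $A$. Then $A^{\mathsf T}A+vv^{\mathsf T}=1$, and the reflection sends $v$ to $-v$. Since $A$ determines $v$ up to sign, the compact space $Y_m/\Or_1$ is homeomorphic to the set of blocks that occur. This set is
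\[
K=\{A:\lambda_2=\dots=\lambda_m=1\},
\]
where $0\leq\lambda_1\leq\dots\leq\lambda_m$ are the eigenvalues of $A^{\mathsf T}A$. It lies in the open set
\[
U=\{A:\lambda_2>0\}=\{A:\dim\ker A\leq1\}
\]
of the vector space of all $(n-1+m)\times m$ matrices. Consider the continuous map on $U$ given by
\[
r(A)=A\cdot\max\bigl(A^{\mathsf T}A,\lambda_2\bigr)^{-1/2},
\]
where the second factor is the function $t\mapsto\max(t,\lambda_2)^{-1/2}$ applied to $A^{\mathsf T}A$. The eigenvalues of $r(A)^{\mathsf T}r(A)$ are $\lambda_1/\lambda_2,1,\dots,1$, and $r(A)=A$ for $A\in K$. Hence $K$ is a retract of $U$.

The matrices with a $k$-dimensional kernel form a submanifold of codimension $k(n-1+k)$. For $k\geq2$ this is at least $2n+2$. A sphere in $U$ of dimension at most $2n$ bounds a disc in the space of all matrices, and by transversality the disc can be moved off these finitely many submanifolds. So $U$ is $2n$-connected, and so is its retract $K$.
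\end{proof}

\begin{remark}
Since $\Gamma(BH)=\Map(MTH,E)$, the left half of \eqref{eq:zigzag} gives $\I^{\mathrm{u}}\simeq\Map(MTH,E)$. This is the Freed--Hopkins theorem \cite[Theorem 8.20]{FH}, now for arbitrary $\rho$. A reader who takes the factorization through $MTH$ as given, as \cite{KMS} does, needs only the single line \eqref{eq:cancel}: the factorization is a section over $BH$, and the connection is its pullback along $p$.
\end{remark}

\section{Consequences and outlook}

The identity \eqref{eq:cancel} also classifies all connections. Because $B\Or$ is grouplike, $T$ and $h$ determine the pair $(V,\gamma)$ up to a contractible choice. Hence $X_{\Or}\simeq B\Or_n\times BH$ over $BH$, and
\[
\I^{\Or}\simeq\Map\bigl(B\Or_n,\Gamma(BH)\bigr)\simeq\Map(B\Or_n,\I^{\mathrm{u}}).
\]
A theory with a higher spin-statistics connection thus amounts to a family of unitary theories over $B\Or_n$. Its underlying theory is found by restricting the section along $BH_n\to B\Or_n\times BH$. The connections of Theorem~\ref{thm:main} are the constant families, so $\I^{\mathrm{u}}$ is a retract of $\I^{\Or}$.

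For example, take oriented theories with $n=1$. The oriented bordism groups in degrees $0,1,2$ are $\Z,0,0$, so $\I^{\mathrm{u}}\simeq K(\Z,2)$. Then $\pi_0\I^{\Or}=H^2(B\Or_1;\Z)=\Z_2$, and only one of the two components comes from a unitary theory.

The proof applies to any target $E$ with no homotopy above degree $2n$, with the actions and positivity defined as above. This includes the target $\Sigma^nIU(1)$ considered in \cite{KMS}. It does not address $\Sigma^nI\mathbb{C}^\times$, where complex conjugation differs from the involution given by $J$. Nor does it address non-invertible theories, since Step 1 needs the theory to be a map of spectra. Steps 2 and 3 concern only tangential structures, however, and may be of use in that setting as well.

\end{document}
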